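\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cores}{\operatorname{cor}}

\title{A short proof of the Krashen--Matzri bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Krashen and Matzri for the
$p$-cohomological dimension of a $C_n$ field, including the inequality
$\cd_3 \leq 4$ for $C_4$ fields. The theory of Albert algebras in the
original argument is replaced by the evaluation of one cubic polynomial at
two points.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $F$ and a prime $p$ which is invertible in $F$. The field is
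called $C_n$ when, for all $d \geq 1$, an anisotropic form of degree $d$
over it has at most $d^n$ variables. Here a form is a homogeneous
polynomial, and it is anisotropic if it vanishes only at the origin. We
write $\cd_p(F)$ for the $p$-cohomological dimension of the absolute Galois
group of $F$.

Serre asked whether a $C_n$ field always has $\cd_p(F) \leq n$
\cite[II, \S4.5]{Serre}. The converse fails by an example of Ax \cite{Ax},
and the question itself appears to be open (see \cite{GK}). Krashen and
Matzri \cite[Theorem~1.15]{KM} bounded $\cd_p(F)$ by a linear function of
$n$, and answered the question for $p = 3$ and $n \leq 4$. They attach a
large anisotropic form to a nonzero symbol, by repeatedly doubling the norm
of a symbol algebra or of an Albert algebra. To control these norms they
use a theory of power associative algebras, an exact sequence in Milnor
K-theory coming from Voevodsky's work, and the structure theory and mod~$3$
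invariant of Albert algebras \cite{Jac, Rost, PR}. The diagonal forms
obtained by doubling $x^p$ were later studied by Schreieder \cite{Sch} and
Colliot-Th\'el\`ene \cite{CT}, but for odd $p$ these have too few variables
to give the same bounds.

In this note we prove the full theorem (Theorem~\ref{main}) without any of
the tools just listed. The forms, the doubling and the count of variables
are those of \cite{KM}. Our contribution is the proof that the forms are
anisotropic. We need only follow their values in a subgroup of $F^*$.
Doubling is then a direct application of the Steinberg relation
(Lemma~\ref{doubling}). The main point is that the Albert norm is
controlled by the \emph{same} lemma: a two-line computation writes its
values as quotients of the two-term sums to which the lemma applies
(Proposition~\ref{cubic}). As in \cite{KM}, the norm residue theorem is
needed to pass from arbitrary classes to symbols. We use only its
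surjectivity, and only in the last proof.

When $\mu_p \subset F$, we fix an isomorphism
$\mu_p \cong \mathbb Z/p\mathbb Z$ and put
$H^m(F) = H^m(F, \mathbb Z/p\mathbb Z)$. The Kummer class of $a \in F^*$ is
written $(a) \in H^1(F)$, and a symbol is a cup product
$(a_1, \ldots, a_m) = (a_1) \cup \cdots \cup (a_m)$. The empty symbol is
$1 \in H^0(F)$. We use the classical relations $(t, -t) = 0$ for $t \neq 0$
and $(t, 1-t) = 0$ for $t \neq 0, 1$ \cite[XIV, \S2]{SerreLF}. The textbook
facts we need on reduced norms are stated in Section~\ref{appendix}.

\section{Symbols and values of forms}

Until we reach Theorem~\ref{main}, assume that $\mu_p \subset F$.

\begin{defn}
For $\alpha \in H^m(F)$, put
\[ Z(\alpha) = \{ r \in F^* : \alpha \cup (r) = 0 \}. \]
This is a subgroup of $F^*$ containing the $p$-th powers. A form $g$ on an
$F$-vector space $V$ \emph{annihilates} $\alpha$ if $g(v) \in Z(\alpha)$
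for every nonzero $v \in V$. Since $0 \notin Z(\alpha)$, such a form is
anisotropic.
\end{defn}

\begin{ex}[Reduced norms] \label{norm}
Suppose $(a, b) \neq 0$, and let $D$ be the corresponding division algebra
of degree $p$. Its reduced norm $N$, a form of degree $p$ in $p^2$
variables, annihilates $(a, b)$. Indeed, any nonzero $x \in D$ lies in a
maximal subfield $E$, and we have $(a, b)_E = 0$ and
$N(x) = N_{E/F}(x) \neq 0$. By the projection formula,
\[ (a, b) \cup (N(x)) = \cores_{E/F}\big((a, b)_E \cup (x)\big) = 0. \]
\end{ex}

The following is the doubling step \cite[Proposition~1.9]{KM}, stated for
field elements. Arguments of this kind are familiar for Pfister forms
\cite{EL}; compare also \cite{Sch}.

\begin{lem} \label{doubling}
Suppose $\alpha = \beta \cup (c) \neq 0$. If
$r, s \in Z(\beta) \cup \{0\}$ are not both zero, then
$r - cs \in Z(\alpha)$.
\end{lem}
\begin{proof}
The group $Z(\alpha)$ contains $Z(\beta)$ by graded commutativity, and it
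contains $-c$ because $(c, -c) = 0$. This settles the case $rs = 0$.
Otherwise put $t = cs/r$. Then $\beta \cup (t) = \alpha \neq 0$, so
$t \neq 1$, and $\alpha \cup (1 - t) = \beta \cup (t, 1 - t) = 0$. Hence
$r - cs = r(1 - t) \in Z(\alpha)$.
\end{proof}

For $p = 3$ one can combine three copies of the reduced norm. The form
below is the norm of Tits' first construction of Albert algebras
\cite[Chapter~IX]{Jac}, but we use nothing about it beyond its formula.

\begin{prop} \label{cubic}
Suppose $p = 3$ and $\alpha = (a, b, c) \neq 0$. Let $D$ be the division
algebra corresponding to $\beta = (a, b)$, with reduced norm $N$ and
reduced trace $T$. Then $\alpha$ is annihilated by the cubic form
\[ f(x, y, z) = N(x) + cN(y) + c^{-1}N(z) - T(xyz) \]
on the $27$-dimensional space $D \oplus D \oplus D$.
\end{prop}
\begin{proof}
Call an element of $F$ a \emph{binomial} if it equals
$c^i N(\xi) + c^j N(\eta)$ with $i \not\equiv j \pmod 3$ and
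$\xi, \eta \in D$ not both zero. Every binomial lies in $Z(\alpha)$. To see
this, order the terms so that $j = i + 1 + 3e$ with $e \in \mathbb Z$, and
write the binomial as
\[ c^i \big( N(\xi) - cN(-c^e \eta) \big). \]
The first factor is in $Z(\alpha)$ since $c = (-1)^3(-c)$ is, and the
second is in $Z(\alpha)$ by Example~\ref{norm} and Lemma~\ref{doubling}.

Now let $(x, y, z) \neq 0$. If $x = 0$ or $y = 0$, then $f(x, y, z)$ is a
binomial. Otherwise set
\[ u = N(x), \qquad v = cN(y), \qquad w = xyz. \]
Then $u, v \in F^*$, and $u - v = N(x) + cN(-y)$ is a binomial. In
particular $u \neq v$. Dividing the reduced characteristic polynomial of
$w$ by its variable $t$ gives
\[ \frac{N(t - w)}{t} = t^2 - T(w)\,t + S - \frac{N(w)}{t} \]
for some $S \in F$. Evaluate at $t = u$ and $t = v$, and subtract:
\begin{equation} \label{identity}
\begin{aligned}
\frac{N(u - w)}{u} - \frac{N(v - w)}{v}
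 &= (u - v)\Big( u + v - T(w) + \frac{N(w)}{uv} \Big) \\
 &= (u - v)\, f(x, y, z),
\end{aligned}
\end{equation}
where we used $N(w)/(uv) = c^{-1}N(z)$. The left side equals
\[ N\big((u - w)x^{-1}\big) + c^{-1} N\big((w - v)y^{-1}\big). \]
This is a binomial, as $w$ cannot equal both $u$ and $v$. So $f(x, y, z)$
is a quotient of two binomials, and lies in $Z(\alpha)$.
\end{proof}

It remains to count variables. Call $k$ \emph{admissible} if $k = 0$, or
$k = 2$, or $k = p = 3$.

\begin{prop} \label{count}
If $(a_1, \ldots, a_m) \neq 0$ and $k \leq m$ is admissible, then there is
an anisotropic form of degree $p$ over $F$ in $p^k 2^{m-k}$ variables.
\end{prop}
\begin{proof}
All the symbols $\alpha_j = (a_1, \ldots, a_j)$, $0 \leq j \leq m$, are
nonzero. The symbol $\alpha_k$ is annihilated by a form of degree $p$ in
$p^k$ variables: take $x^p$ for $k = 0$, the form $N$ of Example~\ref{norm}
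for $k = 2$, and the form $f$ of Proposition~\ref{cubic} for $k = 3$. If
$g$ annihilates $\alpha_j$ and $j < m$, then by Lemma~\ref{doubling} the
form $g(v) - a_{j+1}\, g(v')$, in twice as many variables, annihilates
$\alpha_{j+1}$. Apply this $m - k$ times.
\end{proof}

We now drop the assumption on roots of unity.

\begin{thm}[Krashen--Matzri] \label{main}
For a $C_n$ field $F$, the following bounds hold at the primes invertible
in $F$.
\begin{enumerate}
\item $\cd_2(F) \leq n$.
\item $\cd_3(F) \leq n$ for $n \leq 4$, and
$\cd_3(F) \leq \lfloor (n-3)\log_2 3 \rfloor + 3$ for $n \geq 5$.
\item $\cd_p(F) \leq n$ for $n \leq 2$, and
$\cd_p(F) \leq \lfloor (n-2)\log_2 p \rfloor + 2$ for $n \geq 3$.
\end{enumerate}
\end{thm}

The bounds in \cite{KM} are written with ceilings. For odd $p$ and
$n \geq 3$ the number $(n-2)\log_2 p$ is not an integer, so (3) is exactly
their bound $\lceil (n-2)\log_2 p + 1 \rceil$. (That expression must be
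read for odd $p$: at $p = 2$ it equals $n - 1$, which fails for
$\mathbb C(t_1, \ldots, t_n)$.) For $n \geq 5$ the bound in (2) is one less
than their $\lceil (n-3)\log_2 3 + 3 \rceil$, although their count of
variables also yields it.

\begin{proof}
Let $L$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute
Galois group of $F$. It contains $\mu_p$, since $[L(\mu_p) : L]$ is a power
of $p$ dividing $p - 1$. We use three general results.
\begin{itemize}
\item An algebraic extension of a $C_n$ field is $C_n$ \cite{Lang, Nagata}.
So $L$ is $C_n$.
\item For $m \geq 1$, one has $\cd_p(F) \geq m$ if and only if
$H^m(L) \neq 0$ \cite[I, \S3.3 and \S4.1]{Serre}.
\item The group $H^m(L)$ is generated by symbols. This is the surjectivity
in the norm residue theorem of Rost and Voevodsky \cite{V2, Vl}.
\end{itemize}
Let $k$ be admissible, and let $m$ be an integer with
$\max(k, 1) \leq m \leq \cd_p(F)$. Then $H^m(L)$ contains a nonzero symbol.
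Proposition~\ref{count} over the $C_n$ field $L$ gives
$p^k 2^{m-k} \leq p^n$, that is, $m \leq (n-k)\log_2 p + k$. Therefore
\[ \cd_p(F) \leq
   \max\big( k - 1,\ \lfloor (n-k)\log_2 p \rfloor + k \big). \]
Taking $k = 0$ gives (1), and also (3) for $n = 0$. Taking $k = 2$ gives
(3) for $n \geq 1$. Part (2) follows from (3) when $n \leq 2$, and from the
choice $k = p = 3$ when $n \geq 3$; for $n = 4$ note that
$\lfloor \log_2 3 \rfloor = 1$.
\end{proof}

\begin{rem}
Equation~\eqref{identity} is related to the classical theory as follows.
With $x^\sharp = N(x)x^{-1}$, it reads
\[ \big(N(x) - cN(y)\big) f(x, y, z)
   = N(x^\sharp - yz) - c^{-1}N(cy^\sharp - zx). \]
The two arguments on the right are coordinates of the adjoint map of the
first Tits construction, which also appears in the usual proof that $f$ is
anisotropic when $c$ is not a reduced norm. The identity itself may well be
known to specialists in Jordan algebras. Its use here is to put the values
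of $f$ in $Z(\alpha)$. This is stronger than anisotropy, and it is what
allows the doubling to continue.
\end{rem}

\section{Appendix: Reduced norms on symbol algebras} \label{appendix}

These are the standard facts used in Example~\ref{norm} and
Proposition~\ref{cubic}; see \cite[Chapters~2 and~4]{GS}. Let
$\mu_p \subset F$ and $a, b \in F^*$. The symbol algebra $D$ of $(a, b)$ is
central simple of degree $p$, and an extension $E/F$ splits it exactly when
$(a, b)_E = 0$. As $p$ is prime, $D$ is a division algebra whenever
$(a, b) \neq 0$. In that case each maximal subfield $E$ has degree $p$ over
$F$ (so it is separable) and splits $D$, and the reduced norm $N$ restricts
to $N_{E/F}$ on $E$. The form $N$ is multiplicative of degree $p$. For
$w \in D$, the reduced characteristic polynomial is
\[ N(t - w) = t^p - T(w)\,t^{p-1} + \cdots + (-1)^p N(w), \]
where the reduced trace $T \colon D \to F$ is linear.

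\end{document}
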